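# Optimal $L^p$-compression from dilations and convexity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Tessera's theorem on cocycles of almost linear compression in the regular $L^p$-representations of amenable connected Lie groups, polycyclic groups and related groups. We replace the normal nilpotent part of a solvable Lie group by a free nilpotent group. The dilations of that group do not increase word length, and Carathéodory's theorem then gives the required Følner sets. No theorem on distortion or volume growth is used.

## 1. Introduction

All groups are locally compact and second countable, and $\mu=\mu_G$ is a left Haar measure on $G$. A *generating set* $S$ is always compact and symmetric and contains $1$. Its word length is $|g|$.

Put $\lambda(g)\varphi(x)=\varphi(g^{-1}x)$. A *cocycle* is a continuous map $b:G\to L^p(G)$ with $b(gh)=\lambda(g)b(h)+b(g)$. Its *compression* is $\rho(t)=\inf_{|g|\ge t}\|b(g)\|_p$.

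Tessera's class $(\mathcal L)$ consists of:

1. amenable connected Lie groups and polycyclic groups;
2. the groups $\mathbf Z[\frac1{uv}]\rtimes_{u/v}\mathbf Z$ and $(\mathbf R\oplus\bigoplus_{\ell\in P}\mathbf Q_\ell)\rtimes_{u/v}\mathbf Z$, where $u,v$ are coprime nonzero integers and $P$ is a set of primes dividing $uv$, possibly together with $\infty$ (with $\mathbf Q_\infty=\mathbf R$);
3. the wreath products $\Lambda\wr\mathbf Z$ with $\Lambda$ finite.

**Theorem** (Tessera [T1, Theorem 1]). *Let $G$ belong to $(\mathcal L)$, let $1\le p<\infty$, and let $f:\mathbf R_+\to\mathbf R_+$ be nondecreasing with*
$$\int_1^\infty\Big(\frac{f(t)}t\Big)^p\,\frac{dt}t<\infty.\tag{$C_p$}$$
*Then there is a cocycle $b:G\to L^p(G)$ with $\rho(t)\ge f(t)$ for all large $t$.*

### Previous proofs

The proofs I know all construct *controlled Følner pairs*, Tessera's refinement of a notion from [CGP]. The hard case is that of solvable Lie groups and their lattices.

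- Tessera [T1] uses the theory of the exponential radical, including its two-sided logarithmic distortion estimate [Os]. He also uses volume doubling for Lie groups of polynomial growth [Gu], and builds a measurable cross-section with control on lengths. Further examples and permanence properties are in [T2].
- Cornulier and Tessera [CT, §6] treat a large class of groups $UN$. Here $U$ is unipotent and, up to cocompactness, a product of subsets contracted by elements of $N$. Their proof uses estimates in nilpotent Lie algebras. General amenable Lie groups are linked to this class by a chain of proper cocompact homomorphisms.
- Erschler and Mitrofanov [EM], strengthening [No], obtain controlled Følner pairs in finitely generated amenable groups of finite Assouad–Nagata dimension. For polycyclic groups, this route needs the dimension theorem of Higes and Peng [HP].

### What is new

The new step is Proposition 3 and its proof: *controlled Følner pairs pass from $H$ to $N\rtimes H$, for every connected nilpotent Lie group $N$ and every continuous action.* I have not found this statement in the literature.

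Its proof does not examine the action. It therefore needs no exponential radical, weights, contracting elements, Baker–Campbell–Hausdorff estimates or dimension theory. Its only volume computation is $\operatorname{vol}(2K)=2^d\operatorname{vol}(K)$ in $\mathbf R^d$. Even the nilpotent case is proved rather than quoted.

The remaining steps are short versions of known ideas, and are proved in full. Lemma 1 is a fibre count as in [T1], done without cross-sections. Lemma 2 is a version for sets of results in [T2]. Section 5 uses Tessera's sum of right-translated tent functions, with disjoint supports in place of his limiting argument.

Lifting to a free nilpotent group to gain dilations goes back, in another context, to Rothschild and Stein [RS]. I also claim no novelty for the use of convex hulls as such; compare [CT, §6] and [BTZ].

### Textbook facts used

By Baire's theorem, every compact set lies in some $S^n$. So $S^n$ is a neighbourhood of $1$ for large $n$, and any two word lengths are comparable. Besides elementary Lie theory, we use the following.

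- **Weil's formula** [Fo, §2.6]. If $V$ is closed and normal in $G$, Haar measures can be normalized so that, for all compact $E\subset G$,
$$\mu_G(E)=\int_{G/V}\mu_V(x^{-1}E\cap V)\,d\mu_{G/V}(xV).$$
No unimodularity is required.
- **The Milnor–Švarc lemma** [CH, §4.C]. A closed cocompact subgroup $V$ of $G=\langle S\rangle$ has a generating set $T$, and $V\cap S^n\subset T^{an}$ for some $a$ and all $n$.
- **Carathéodory's theorem.** Each point of the convex hull of $U\subset\mathbf R^d$ is a convex combination of $d+1$ points of $U$.
- **Reduction to solvable Lie groups.** The solvable radical of an amenable connected Lie group is cocompact [Zi, §4.1]. A polycyclic group has a finite-index subgroup that is a cocompact lattice in a connected solvable Lie group [Ra, Theorems 4.28 and 3.1]. The original proof needs these reductions too.

## 2. Følner pairs

**Definition.** Let $S$ be a generating set of $G$. A closed subgroup $V$ *has (F) in $G$* if there is an integer $C$ such that, for every large $n$, some compact set $A\subset V\cap S^{Cn}$ satisfies
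$$0<\mu_V\big((V\cap S^n)A\big)\le C\mu_V(A).$$
We call $A$ a *witness at scale $n$*. We say that $G$ *has (F)* if this holds for $V=G$, that is, if
$$A\subset S^{Cn},\qquad 0<\mu(S^nA)\le C\mu(A).$$

In that case the $(A,S^nA)$ are controlled Følner pairs in the sense of [T1]. The definition does not depend on $S$. Compact groups and $\mathbf Z$ clearly have (F).

**Lemma 1.** *Let $V$ be closed and normal in $G$. If $V$ has (F) in $G$ and $Q=G/V$ has (F), then $G$ has (F).*

*Proof.* Let $\pi:G\to Q$ be the projection, let $\bar S=\pi(S)$, and let $C$ work for both hypotheses. Take a witness $\bar A\subset\bar S^{Cn}$ for $Q$ at scale $n$. The compact set $L=S^{Cn}\cap\pi^{-1}(\bar A)$ projects onto $\bar A$. Take a witness $K$ for $V$ at scale $m=2(C+1)n$, and put
$$A=LK\subset S^{Cn+Cm}.$$
For $x\in L$ we have $x^{-1}A\cap V\supset K$. For $x\in S^nL$ we have
$$x^{-1}S^nA\cap V=(x^{-1}S^nL\cap V)K\subset(V\cap S^m)K.$$
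Since $\pi(S^nA)=\pi(S^nL)=\bar S^n\bar A$, Weil's formula gives $\mu(A)\ge\mu_Q(\bar A)\mu_V(K)>0$ and
$$\mu(S^nA)\le\mu_Q(\bar S^n\bar A)\,\mu_V\big((V\cap S^m)K\big)\le C^2\mu(A).\qquad\blacksquare$$

**Lemma 2.** *If $G$ has (F), so do its quotients by closed normal subgroups and its cocompact lattices.*

*Proof.* Let $A$ be a witness at scale $n$. In both cases we slice $A$ and choose a good slice.

For $Q=G/V$, put $a(xV)=\mu_V(x^{-1}A\cap V)$, and define $a'$ in the same way from $S^nA$. Then $a'(gxV)\ge a(xV)$ for $g\in S^n$, so $\bar S^n\{a>t\}\subset\{a'>t\}$. By Weil's formula,
$$0<\int_0^\infty\mu_Q\{a'>t\}\,dt=\mu(S^nA)\le C\mu(A)=C\int_0^\infty\mu_Q\{a>t\}\,dt.$$
Hence $0<\mu_Q\{a'>t\}\le C\mu_Q\{a>t\}$ for some $t>0$. The set $\{a>t\}$ lies in $\bar S^{Cn}$. Any compact subset of it with at least half its measure is a witness for $Q$, with constant $2C$.

For a cocompact lattice $\Gamma$ with generating set $T$, write $G=\bigsqcup_{\gamma\in\Gamma}\gamma D$ with $D$ Borel and relatively compact. We may assume $S\supset T\cup D$. For compact $E$ we have $\mu(E)=\int_D\#(\Gamma\cap Ex^{-1})\,d\mu(x)$. So for some $x\in D$,
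$$0<\#(\Gamma\cap S^nAx^{-1})\le C\,\#(\Gamma\cap Ax^{-1}).$$
The set $B=\Gamma\cap Ax^{-1}$ therefore satisfies $0<\#(T^nB)\le C\,\#B$. By Milnor–Švarc, $B\subset\Gamma\cap S^{Cn+1}\subset T^{C'n}$, with $C'$ independent of $n$. $\blacksquare$

## 3. The main step

**Proposition 3.** *Let $H$ act continuously by automorphisms on a connected nilpotent Lie group $N$. If $H$ has (F), then so does $N\rtimes H$.*

*Proof.* **Lift.** Let $W$ be the Lie algebra of $N$, viewed as a vector space with a continuous linear action of $H$. Let $W_1\oplus W_2\oplus\cdots$ be the free Lie algebra on $W=W_1$, graded by degree. Let $N_j$ be the simply connected Lie group whose Lie algebra is the quotient by all degrees greater than $j$.

The group $\mathrm{GL}(W)$ acts on $N_j$ by automorphisms, so we can form $G_j=N_j\rtimes H$. For large $j$, the identity map of $W$ induces an $H$-equivariant surjective homomorphism $N_j\to N$. Thus $N\rtimes H$ is a quotient of $G_j$. By Lemma 2, it suffices to prove that every $G_j$ has (F).

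We have $G_0=H$. For $j\ge1$, the subgroup $V=\exp W_j\cong\mathbf R^d$ is closed and normal in $G_j$, and $G_j/V=G_{j-1}$. By Lemma 1 and induction, it suffices to prove that $V$ has (F) in $G_j$.

**Dilate.** Let $B$ be the closed unit ball of a norm on $W$, and let $S_H$ be a generating set of $H$. Since $W$ generates the Lie algebra of $N_j$, the set $S=\exp(B)\cup S_H$ is a generating set of $G_j$.

For $0<t\le1$, the scalar $t\in\mathrm{GL}(W)$ commutes with the action of $H$. It therefore defines an automorphism $\delta_t$ of $G_j$ that fixes $H$ pointwise. We have $\delta_t(S)\subset S$, and hence $\delta_t(S^n)\subset S^n$. On $V$, written additively, $\delta_t$ is multiplication by $t^j$. So the compact set $U=V\cap S^n$ is star-shaped:
$$\theta U\subset U\qquad(0\le\theta\le1).$$

**Take the convex hull.** Let $K\subset V$ be the convex hull of $U$. It is compact. By Carathéodory's theorem, each point of $K$ is a sum of $d+1$ terms $\theta_iu_i$ with $\theta_i\in[0,1]$ and $u_i\in U$. Each term lies in $U$. Hence
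$$K\subset S^{(d+1)n},\qquad \mu_V(U+K)\le\mu_V(2K)=2^d\mu_V(K).$$
For large $n$ these measures are positive, because $U$ is then a neighbourhood of $0$ in $V$. So $K$ is a witness at scale $n$. $\blacksquare$

## 4. Every group in $(\mathcal L)$ has (F)

**Connected nilpotent Lie groups.** Apply Proposition 3 with $H=\{1\}$.

**Connected solvable Lie groups.** Let $\mathfrak g$ be the Lie algebra of $G$. The ideal $\mathfrak n=[\mathfrak g,\mathfrak g]$ is nilpotent by Lie's theorem. Let $\mathfrak h$ be a Cartan subalgebra, that is, the generalized kernel of $\operatorname{ad}x$ for a regular element $x$. It is nilpotent [Bo, VII, §2]. The Fitting decomposition of $\operatorname{ad}x$ gives $\mathfrak g=\mathfrak n+\mathfrak h$.

Let $N$ and $H$ be the corresponding connected subgroups, with their own Lie group topologies. Multiplication $N\rtimes H\to G$ is a homomorphism with surjective differential, so $G$ is a quotient of $N\rtimes H$. The nilpotent group $H$ has (F). By Proposition 3 and Lemma 2, so does $G$.

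**Amenable connected Lie groups and polycyclic groups.** Such a group $G$ has a closed normal cocompact subgroup $V$ with (F). In the Lie case, take the solvable radical. In the polycyclic case, take the normal core of a finite-index subgroup that is a cocompact lattice in a connected solvable Lie group, and use Lemma 2. By Milnor–Švarc, $V$ has (F) in $G$. Since $G/V$ is compact, Lemma 1 applies.

**Groups of types 2 and 3.** First let $G=V\rtimes\langle\tau\rangle$, where either

- $V=\bigoplus_{\mathbf Z}\Lambda$, $\tau$ is the shift, and $\Omega$ is the copy of $\Lambda$ at $0$; or
- $V=\prod_{\ell\in P\setminus\{\infty\}}\mathbf Q_\ell$, $\tau$ acts by $u/v$, and $\Omega=\prod_\ell\mathbf Z_\ell$.

Put $\Omega_i=\tau^i\Omega\tau^{-i}$. The sets
$$K_n=\Omega_{-n}\Omega_{-n+1}\cdots\Omega_n=\tau^{-n}(\Omega\tau)^{2n}\Omega\,\tau^{-n}$$
are compact open subgroups of $V$. They exhaust $V$; in the second case this holds because $|u/v|_\ell\ne1$ for each $\ell$. So $S=\Omega\cup\{\tau^{\pm1}\}$ generates $G$, and $K_n\subset S^{6n+1}$.

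An element of $V\cap S^n$ is a product of elements of the $\Omega_i$ with $|i|\le n$. Hence $(V\cap S^n)K_n=K_n$, and $V$ has (F) in $G$. Since $G/V=\mathbf Z$, Lemma 1 shows that $G$ has (F).

This settles type 3. Each nondiscrete group of type 2 is $\mathbf R\rtimes G$ or $\mathbf R^2\rtimes G$ with $G$ as above, so it has (F) by Proposition 3. Finally, $\mathbf Z[\frac1{uv}]$ embeds diagonally in $\mathbf R\times\prod_{\ell\mid uv}\mathbf Q_\ell$ as a lattice with fundamental domain $[0,1)\times\prod_\ell\mathbf Z_\ell$. So the discrete groups of type 2 are cocompact lattices in nondiscrete ones, and Lemma 2 applies. $\blacksquare$

## 5. The cocycle

We now prove the Theorem for any group $G$ with (F). If $G$ is compact, word length is bounded and there is nothing to prove. So assume that $G$ is not compact.

We use the right-invariant metric $d(x,y)=|xy^{-1}|$, in which $S^nA$ is the closed $n$-neighbourhood of $A$. For all large $k$, take a witness $A_k$ at scale $2^k$. Then
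$$\operatorname{diam}A_k\le2C\,2^k,\qquad 0<\mu(S^{2^k}A_k)\le C\mu(A_k).\tag{1}$$
Put $r_k=(2C+1)2^k$ and $h_k=f(2r_k)$. Since $f(t)/t\ge h_k/(4r_k)$ on $[2r_k,4r_k]$, condition $(C_p)$ gives
$$\sum_k(h_k/2^k)^p<\infty.\tag{2}$$

A right translation is an isometry and multiplies $\mu$ by a constant, so it preserves (1). Since $G$ is not compact, we can translate the $A_k$ on the right, one after another, so that the compact sets $E_k=S^{2r_k}A_k$ are pairwise disjoint. Define
$$\varphi_k(x)=\frac{h_k}{\mu(A_k)^{1/p}}\Big(1-\frac{d(x,A_k)}{2^k}\Big)_+,\qquad\Phi=\sum_k\varphi_k,\qquad b(g)=\lambda(g)\Phi-\Phi.$$
Each $\varphi_k$ is a bounded Borel function vanishing outside $E_k$. The cocycle identity for $b$ holds pointwise.

**Integrability and continuity.** For $s\in S$, the function $\lambda(s)\varphi_k-\varphi_k$ vanishes outside $S^{2^k}A_k\subset E_k$. Its absolute value is at most $2^{-k}h_k\,\mu(A_k)^{-1/p}$. By (1),
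$$\|\lambda(s)\varphi_k-\varphi_k\|_p^p\le C(h_k/2^k)^p.$$
These functions have disjoint supports. So by (2), the series $\sum_k(\lambda(s)\varphi_k-\varphi_k)$ converges to $b(s)$ in $L^p(G)$, uniformly for $s\in S$.

The partial sums are continuous cocycles. By the cocycle identity they converge uniformly on each $S^n$, hence on every compact set. So $b$ is a continuous cocycle with values in $L^p(G)$.

**Compression.** Given $g$ of large length, choose $k$ with $r_k\le|g|<2r_k$. For $x\in A_k$, the point $g^{-1}x$ lies in $E_k$, and
$$d(g^{-1}x,A_k)\ge|g|-\operatorname{diam}A_k\ge2^k.$$
So $\Phi(g^{-1}x)=0$, whereas $\Phi(x)=h_k\,\mu(A_k)^{-1/p}$. Integrating over $A_k$ gives
$$\|b(g)\|_p\ge h_k\ge f(|g|).$$
This proves the Theorem. $\blacksquare$

## Appendix: sharpness

This appendix is not used above and is not new. For $1<p<\infty$ and $q=\max(p,2)$, Tessera also shows that $(C_q)$ is necessary for groups containing a quasi-isometrically embedded binary tree. We include the tree estimate for completeness, using Kloeckner's argument [Kl]; see also [BG].

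**Proposition 4.** *Let $\Psi$ be a Lipschitz map from the infinite rooted binary tree $T$ to an $L^p$-space, with $1<p<\infty$. Then $\rho(t)=\inf_{d(x,y)\ge t}\|\Psi x-\Psi y\|$ satisfies $(C_q)$.*

*Proof.* By uniform convexity of $L^p$ [BCL], there is $c>0$ such that, for all vectors $u,v$,
$$\Big\|\frac{u+v}2\Big\|^q+c\|u-v\|^q\le\max(\|u\|,\|v\|)^q.$$
Put $\varepsilon_k=\rho(2^k)/2^k$. A *$k$-tree* is an infinite binary tree made of vertices of $T$, in which the children of each vertex $x$ lie $2^k$ levels below $x$, one in each of the two branches of $T$ below $x$.

Suppose that $\|\Psi x-\Psi y\|\le2^kL$ along the edges of some $k$-tree. For $k=0$ this holds with $L=\operatorname{Lip}\Psi$. Let $y$ be a child of $x$ in this tree, and put $u=2^{-k}(\Psi y-\Psi x)$. The two children of $y$ are at distance $2^{k+1}$ in $T$. So for one of them, say $z$, the vector $v=2^{-k}(\Psi z-\Psi y)$ satisfies $\|u-v\|\ge\varepsilon_{k+1}$. Then
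$$\|2^{-k-1}(\Psi z-\Psi x)\|^q\le L^q-c\,\varepsilon_{k+1}^q.$$
Starting at the root, select one such grandchild below each child, and repeat from the selected vertices. This gives a $(k+1)$-tree for which $L^q$ has decreased by $c\,\varepsilon_{k+1}^q$. Therefore $\sum_k\varepsilon_k^q<\infty$. Since $\rho(t)/t\le2\varepsilon_{k+1}$ on $[2^k,2^{k+1}]$, condition $(C_q)$ follows. $\blacksquare$
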